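# Vector NLS hierarchy solitons at complex times: zeros of the tau function and sharp amplitude bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-soliton solutions of the vector non-linear Schrödinger hierarchies (GNLS$_r$) with all times complex. For arbitrary eigenvalues, one Pick matrix gives the largest tube on which all their tau functions are free of zeros. It also gives the sharp bound for the field at each point of that tube. For solitons generated by single-root vertex operators we find the exact tube of each solution, for every $r$. For solitons with equal velocities and mass $M$, the optimal strip of analyticity, uniformly in $N$ and $r$, is $|\mathrm{Im}\,x|<2.9038\ldots/M$.

## 1 Introduction

The focusing non-linear Schrödinger (**NLS**) equation and its vector version have explicit multi-soliton solutions [2, 3, 4]. Blas [1] obtained them for the whole hierarchy GNLS$_r$ by dressing the vacuum with vertex operators of $\widehat{sl}_{r+1}$. In that construction the fields are quotients $\pm\tau^\pm/\tau$, and they make sense only where $\tau\neq0$. The set where this holds is not determined in [1].

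Later work gives a good picture at real times. In the focusing reduction the tau function is a positive determinant [5, 6, 7]. The scalar amplitude is at most the sum of the imaginary parts of the eigenvalues, and this bound is attained by the *extremal* solitons [8]; see [9] for finite-gap solutions. Extremal solitons have Painlevé limits as $N\to\infty$, related to the rogue wave of infinite order [8, 10].

Less is known off the real axis. The poles of two-soliton solutions of mKdV are described in [11]. Hryniv, Melnyk and Mykytyuk [12] obtain a domain of complex $(x,t)$ for reflectionless KdV solutions by a positivity argument, which is the closest precursor of ours. Reflectionless self-adjoint Dirac potentials are analytic in a strip [13]. We know of no earlier determination of the domain of holomorphy for general focusing $N$-solitons, scalar or vector.

Here we prove three results.

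1. All $N$-solitons with given eigenvalues are holomorphic in an explicit convex tube of complex times, and this tube is optimal. On it we find the sharp amplitude bound and all cases of equality (Theorem 1). The known bound is the special case of real times and $r=1$.
2. For the polarizations used in [1], we find the maximal tube of each individual solution, for every $r$ (Theorem 2).
3. For equal velocities, we find the optimal strip and the optimal amplitude bound in terms of the mass alone (Theorem 3).

For a fixed choice of polarizations outside the class in item 2, and not all parallel, Theorem 1 gives a tube of holomorphy but we do not determine the maximal one.

Section 2 recalls the dressing formulas and derives the identity on which the proofs rest. Section 3 treats GNLS$_r$. Section 4 analyses the extremal solitons of GNLS$_1$, which control all other cases. The interpolation lemmas and the longer computations are in appendices A–D.

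## 2 Dressing transformations

The first non-trivial equation of GNLS$_r$ is
$$\partial_{t_2}\Psi^\pm=\pm\partial_x^2\Psi^\pm\mp2(\Psi^+\!\cdot\Psi^-)\Psi^\pm .$$
Put $t_n=i^{1-n}s_n$, $\Psi^+=q$ and $\Psi^-=-\tilde q^{\,T}$. With $s_1=x$, $s_2=-t$ and $\tilde q=q^\dagger$, this becomes $iq_t+q_{xx}+2\|q\|^2q=0$. We include the phase rotation $s_0$ and use the times $s=(s_0,\dots,s_d)$, where $d\ge\max(2,2N-1)$. Set
$$\Theta_s(\lambda)=\sum_{n=0}^d s_n\lambda^n .$$

Fix distinct eigenvalues $\lambda_j=\xi_j+i\eta_j$ with $\eta_j>0$, and polarizations $v_j\in\mathbb C^r\setminus\{0\}$, for $j=1,\dots,N$. Define
$$V_j=e^{i\Theta_s(\lambda_j)}v_j,\qquad \tilde V_j=e^{-i\Theta_s(\bar\lambda_j)}v_j^\dagger,\qquad P_{jk}=\frac{i}{\lambda_j-\bar\lambda_k},\qquad G_{kj}=\tilde V_kV_j\,P_{jk}.$$
The matrix $P$ is positive definite. Let $V$ have columns $V_j$, let $\tilde V$ have rows $\tilde V_j$, and let $\mathbf 1=(1,\dots,1)^T$. The $N$-soliton solution has the standard determinant form [4, 5, 6]
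$$\tau=\det(1+PG),\qquad q=V(1+PG)^{-1}\mathbf 1,\qquad \tilde q=\mathbf 1^T(1+GP)^{-1}\tilde V. \tag{2.1}$$
It satisfies $\tilde q(s)=q(\bar s)^\dagger$ and
$$\tilde q\,q=\partial_x^2\log\tau. \tag{2.2}$$
At real times its mass is $M=\int\|q\|^2dx=2\sum_j\eta_j$.

The spectral parameters of [1] are $\rho_j=i\lambda_j$ and $\nu_j=i\bar\lambda_j$. For $r=1$, the Cauchy–Binet expansion of $\tau$ is the vertex operator sum. For general $r$, the group elements of [1] assign one root to each soliton, so each $v_j$ is a multiple of a coordinate vector.

As a function of $x$, $\tau$ is entire and tends to $1$ as $x\to+\infty$. By (2.2), **every zero of $\tau$ is a singularity of $\tilde qq$.**

Write $\Theta_s=\Theta_\sigma+iY$, where $\sigma=\mathrm{Re}\,s$ and $Y$ is a real polynomial. We identify $\mathrm{Im}\,s$ with $Y$. Then
$$\tilde V_j=\bar h_j^{\,2}\,V_j^\dagger,\qquad h_j=e^{Y(\lambda_j)}.$$
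Real polynomials of degree $\le 2N-1$ take arbitrary complex values at $\lambda_1,\dots,\lambda_N$. Hence the real times multiply the $v_j$ by arbitrary non-zero numbers. The imaginary times make the constants in front of $V_j$ and $\tilde V_j$ independent, as they are in [1].

For $z\in\mathbb C^N$ and $\epsilon\in\{0,1\}$, consider the column of the dressing matrix
$$F(\lambda)=\epsilon-i\sum_k\frac{(Gz)_k}{\lambda-\bar\lambda_k},\qquad g(\lambda)=-i\sum_j\frac{z_jV_j}{\lambda-\lambda_j}.$$
We have $(Gz)_k=\tilde V_k\,g(\bar\lambda_k)$, and the equation $(1+PG)z=\epsilon\mathbf 1$ says that $z_j=F(\lambda_j)$. It is therefore equivalent to
$$\operatorname{Res}_{\lambda_j}g=-iF(\lambda_j)V_j,\qquad \operatorname{Res}_{\bar\lambda_j}F=-i\tilde V_j\,g(\bar\lambda_j). \tag{2.3}$$
Thus $\tau=0$ exactly when (2.3) has a non-zero solution with $\epsilon=0$. If $\tau\ne0$ and $\epsilon=1$, then $g=-iq/\lambda+O(\lambda^{-2})$ at infinity.

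Write $f^*(\lambda)=f(\bar\lambda)^\dagger$, and put $m_0=F^*F$ and $m=g^*g$. By (2.3),
$$\operatorname{Res}_{\lambda_j}m_0=ih_j^2F(\lambda_j)\,g(\bar\lambda_j)^\dagger V_j,\qquad \operatorname{Res}_{\lambda_j}m=-iF(\lambda_j)\,g(\bar\lambda_j)^\dagger V_j .$$
Hence
$$\operatorname{Res}_{\lambda_j}m_0+h_j^2\operatorname{Res}_{\lambda_j}m=0,\qquad j=1,\dots,N. \tag{2.4}$$
This relation involves neither the polarizations nor the real times.

## 3 The zeros of the $\tau$ function for GNLS$_r$

For $b\in\mathbb C^N$ and $J\subset\{1,\dots,N\}$, define the Pick matrix
$$\Pi_J[b]=\big((b_j+\bar b_k)P_{jk}\big)_{j,k\in J}.$$
We omit $J$ when it is the full index set. Let $\mathcal S$ be the class of functions $\varphi$ holomorphic in the upper half plane with $\sup|\mathrm{Im}\,\varphi|<\pi/2$. Put $\Pi(Y)=\Pi[h]$ and
$$\Omega=\{Y:\ \Pi(Y)>0,\ \ |\mathrm{Im}\,Y(\lambda_j)|<\pi/2\ \text{ for all } j\}.$$
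By Lemma A.1, $Y\in\Omega$ if and only if $Y$ agrees at all the $\lambda_j$ with some $\varphi\in\mathcal S$. So $\Omega$ is open, convex and symmetric, and it contains $0$. Finally, set
$$Q(\lambda)=\prod_j(\lambda-\lambda_j),\qquad \kappa_j=\frac{Q^*(\lambda_j)}{iQ'(\lambda_j)},\qquad \mu(Y)=\mathbf 1^T\,\Pi(Y)^{-1}\mathbf 1 .$$

**Theorem 1.** *Let $r$, $N$, the eigenvalues and the polarizations be arbitrary.*

*(a) If $Y\in\Omega$, then for all real $\sigma$,*
$$\tau(s)\neq0,\qquad \|q(s)\|\le\mu(Y),\qquad \|\tilde q(s)\|\le\mu(-Y).$$

*(b) For $Y\in\Omega$, the equality $\|q(s)\|=\mu(Y)$ holds if and only if there is a unit vector $u$ with $e^{i\Theta_\sigma(\lambda_j)}v_j=\kappa_ju$ for all $j$.*

*(c) If the $v_j$ are parallel, the condition in (b) holds for some real $\sigma$. For this $\sigma$ and every $Y$,*
$$\tau(s)=\frac{\det\Pi(Y)}{h_1\cdots h_N\,\det P}. \tag{3.1}$$
*In that case $\{\mathrm{Im}\,s\in\Omega\}$ is the largest connected open tube around the real times on which $q$ and $\tilde q$ are holomorphic.*

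At $Y=0$ we have $\Pi=2P$ and $\mu=\sum_j\eta_j$ (appendix B), which is the known real-time bound.

**Proof.** Let $Y\in\Omega$. Lemma A.2 gives real polynomials $A$ and $C$ with the following properties. $A$ is monic of degree $N$, and $C$ has degree $N-1$ and leading coefficient $\mu=\mu(Y)>0$. Their zeros are real, simple and strictly interlacing, and
$$A(\lambda_j)=ih_jC(\lambda_j). \tag{3.2}$$

Take a solution of (2.3). The polynomials $p_0=QQ^*m_0$ and $p=QQ^*m$ are non-negative on $\mathbb R$. We have $\deg p\le2N-2$; let $\gamma\ge0$ be the coefficient of $\lambda^{2N-2}$ in $p$. By (2.4) and (3.2), the real polynomial $C^2p_0-A^2p$ vanishes at every $\lambda_j$. Hence
$$C^2p_0-A^2p=QQ^*\,S$$
for a real polynomial $S$ of degree $\le2N-2$. The coefficient of $\lambda^{2N-2}$ in $S$ is $\epsilon\mu^2-\gamma$.

List the zeros of $AC$ as $x_1<\dots<x_{2N-1}$. Those with odd index are zeros of $A$, and there $S\ge0$. Those with even index are zeros of $C$, and there $S\le0$. Lagrange interpolation gives
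$$\epsilon\mu^2-\gamma=\sum_{i=1}^{2N-1}\frac{S(x_i)}{\prod_{l\ne i}(x_i-x_l)}\ \ge\ 0, \tag{3.3}$$
because each term is non-negative. Equality forces $S\equiv0$.

If $\epsilon=0$, then (3.3) is an equality, so $C^2p_0=A^2p$. As $A$ and $C$ are coprime, $A^2$ divides $p_0$. But now $\deg p_0\le2N-2$, so $p_0=p=0$ and the solution is trivial. Thus $\tau\ne0$.

If $\epsilon=1$, then $\gamma=\|q\|^2$ and (3.3) is the bound for $q$. The bound for $\tilde q$ follows from $\tilde q(s)=q(\bar s)^\dagger$. This proves (a).

Suppose $\|q\|=\mu$. Then $S\equiv0$, so $p_0=A^2$ and $p=C^2$. The monic polynomial $Q^*F$ vanishes at the zeros of $A$, and every component of $Qg$ vanishes at the zeros of $C$. Therefore $F=A/Q^*$ and $g=-iCu/Q$ for a unit vector $u$. Now (2.3) and (3.2) give $V_j=\kappa_ju/h_j$, which is the condition in (b).

Conversely, assume $V_j=\kappa_ju/h_j$ and put $D=\mathrm{diag}(h_j)$. Formula (B.1) gives $G=\bar DP^{-1}D^{-1}$, so
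$$1+PG=(DP+P\bar D)P^{-1}D^{-1}=\Pi(Y)P^{-1}D^{-1}.$$
This proves (3.1). By (B.2) it also gives $q=u\,\kappa^TP\,\Pi(Y)^{-1}\mathbf 1=\mu(Y)u$, which completes (b).

On $\partial\Omega$ the matrix $\Pi(Y)$ is positive semidefinite and singular. Indeed, if $|\mathrm{Im}\,Y(\lambda_j)|=\pi/2$ for some $j$, then $\Pi_{jj}=0$. So (3.1) vanishes over every point of $\partial\Omega$, and (c) follows. ∎

The width of the tube in any direction solves an $L^1$ extremal problem. Let $\mathcal M$ be the space of functions $p/(QQ^*)$ with $p$ a real polynomial of degree $\le2N-2$. For $m\in\mathcal M$ put $\ell_Y(m)=2\,\mathrm{Re}\sum_jY(\lambda_j)\operatorname{Res}_{\lambda_j}m$.

**Corollary.** *With the convention $\min\emptyset=\infty$,*
$$\sup\{\rho:\rho Y\in\Omega\}=\tfrac12\min\{\|m\|_{L^1(\mathbb R)}:\ m\in\mathcal M,\ \ell_Y(m)=1\}.$$
*In particular, the largest strip $|\mathrm{Im}\,x|<R$ in which all $N$-solitons with these eigenvalues are holomorphic has*
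$$R=\frac12\,\min_{p\ \mathrm{real,\ monic},\ \deg p=2N-2}\ \int_{\mathbb R}\frac{|p(\lambda)|}{\prod_j|\lambda-\lambda_j|^2}\,d\lambda . \tag{3.4}$$

**Proof.** Up to a real constant, the holomorphic functions with bounded imaginary part are
$$\varphi(\lambda)=\frac1\pi\int U(x)\Big(\frac1{x-\lambda}-\frac{x}{1+x^2}\Big)dx,$$
with $U\in L^\infty$ real, and $\sup|\mathrm{Im}\,\varphi|=\|U\|_\infty$. The residues $c_j=\operatorname{Res}_{\lambda_j}m$ of the elements of $\mathcal M$ fill the hyperplane $\mathrm{Re}\sum c_j=0$. Partial fractions give $\int Um=2\pi\,\mathrm{Re}\sum c_j\varphi(\lambda_j)$.

Hence $\varphi-Y$ takes one common real value at the $\lambda_j$ if and only if $\int Um=\pi\ell_Y(m)$ on $\mathcal M$. By the Hahn–Banach theorem, the least such $\|U\|_\infty$ is $\pi\sup|\ell_Y(m)|/\|m\|_1$. Now use the description of $\Omega$ by $\mathcal S$. For $Y=\lambda$, $\ell_Y(m)$ is the coefficient of $\lambda^{2N-2}$ in $p$. ∎

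We turn to the solitons of [1], for which the polarizations can enlarge the tube. Suppose that $v_j$ is a multiple of the coordinate vector $e_{a(j)}$, and put $J_a=\{j:a(j)=a\}$.

**Theorem 2.** *Let $\widehat\Omega$ be the set of $Y$ for which there are $\varphi_0,\varphi_1,\dots,\varphi_r\in\mathcal S$ with*
$$2Y(\lambda_j)=\varphi_0(\lambda_j)+\varphi_{a(j)}(\lambda_j),\qquad j=1,\dots,N. \tag{3.5}$$
*Then $\widehat\Omega$ is open and convex and contains $\Omega$. The tau function has no zeros over $\widehat\Omega$. This is the largest connected open tube around the real times on which $q$ and $\tilde q$ are holomorphic.*

**Proof.** The first assertion is immediate from (3.5). Consider the linear matrix inequalities in $b\in\mathbb C^N$
$$\Pi[b]>0,\qquad \Pi_{J_a}[h^2b]>0\quad\text{for all }a, \tag{3.6}$$
where $h^2b=(h_j^2b_j)_j$. For $Y\in\widehat\Omega$ they are solved by $b_j=e^{-\varphi_0(\lambda_j)}$, by Lemma A.1.

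Conversely, (3.6) implies (3.5) up to terms $2\pi in_j$ with $n_j\in\mathbb Z$. These terms vanish when $|\mathrm{Im}\,Y(\lambda_j)|\le\pi/2$, which holds on the closure of $\widehat\Omega$. So (3.6) has no solution for $Y\in\partial\widehat\Omega$.

Let $\mathcal K_J$ be the set of functions $f^*f$ with $f=\sum_{j\in J}z_j/(\lambda-\lambda_j)$, and let $\mathcal K$ be this set for the full index set. By the Fejér–Riesz factorization, $\mathcal K_J$ consists of all non-negative polynomials of degree $\le2|J|-2$ divided by $\prod_{j\in J}|\lambda-\lambda_j|^2$. It is therefore a closed *convex* cone. Moreover,
$$2\,\mathrm{Re}\sum_{j\in J}i\,b_j\operatorname{Res}_{\lambda_j}(f^*f)=\sum_{j,k\in J}(b_j+\bar b_k)P_{jk}z_j\bar z_k. \tag{3.7}$$
For a solution of (2.3) with $\epsilon=0$, put $m_a=g_a^*g_a$. Then $m_0\in\mathcal K$ and $m_a\in\mathcal K_{J_a}$, and (2.4) becomes
$$\operatorname{Res}_{\lambda_j}m_0+h_j^2\operatorname{Res}_{\lambda_j}m_{a(j)}=0 . \tag{3.8}$$
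If (3.6) holds, multiply (3.8) by $ib_j$, sum over $j$ and take real parts. By (3.7), all of $m_0,\dots,m_r$ vanish. Thus $\tau\ne0$ over $\widehat\Omega$.

Now let $Y\in\partial\widehat\Omega$. The tuples $(m_0,\dots,m_r)$ in these cones with total integral $1$ form a compact convex set. If its image under the left side of (3.8) missed $0$, a separating functional would solve (3.6), by (3.7). So (3.8) has a non-zero solution in the cones. Factor it as $m_0=F^*F$ and $m_a=g_a^*g_a$, where $F$ has poles only at the $\bar\lambda_j$ and $g_a$ only at the $\lambda_j$ with $j\in J_a$.

Consider the equations
$$\alpha_j\operatorname{Res}_{\lambda_j}g_{a(j)}=-i\beta_je^{i\lambda_jx}F(\lambda_j),\qquad
\bar\alpha_j\operatorname{Res}_{\bar\lambda_j}F=-i\bar h_j^{\,2}\bar\beta_je^{-i\bar\lambda_jx}g_{a(j)}(\bar\lambda_j). \tag{3.9}$$
At $x=0$, the first equation and the conjugate of the second are linear in $(\alpha_j,\beta_j)$. Their determinant is $-i$ times the left side of (3.8). So they have a solution $(\alpha_j,\beta_j)\ne(0,0)$, which we fix.

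Regard (3.9) as a linear system for the $2N$ residues of $F$ and the $g_a$. Its determinant $\Delta(x)$ is entire, and $\Delta(0)=0$.

We claim that $\Delta\not\equiv0$. Divide the rows with $\alpha_j=0$ by their exponentials and let $x\to+\infty$. In the limiting system, the residues with $\alpha_j\neq0$ vanish, while $F(\lambda_j)=g_{a(j)}(\bar\lambda_j)=0$ when $\alpha_j=0$. Each of $F,g_1,\dots,g_r$ then has at least as many finite zeros as poles and also vanishes at infinity. So all of them are zero, and the limiting system is non-singular. This proves the claim.

Perturb the $\alpha_j,\beta_j$ so that all of them are non-zero. By Hurwitz's theorem, the perturbed determinant has a zero $x$ arbitrarily close to $0$. The perturbed system is (2.3) with $\epsilon=0$, at suitable real times and with imaginary part $Y+(\mathrm{Im}\,x)\lambda$. Thus $\tau$ has zeros over every neighbourhood of $Y$, which proves maximality. ∎

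For example, suppose all $a(j)$ are different. Then the maximal strip in $x$ has half-width exactly $\pi/(2\eta_{\max})$, whatever the velocities. Indeed, (3.5) for $Y=y\lambda$ with $y>0$ requires $2y\eta_j<\pi$. Under that condition it is solved by the constants $\varphi_0=iy\eta_{\max}$ and $\varphi_{a(j)}=2y\lambda_j-\varphi_0$. This is the analogue of the KdV result of [12]. Parallel polarizations behave quite differently, as we see next.

## 4 The example of GNLS$_1$

By Theorem 1, the extremal solitons of GNLS$_1$ have the closest singularities and the largest amplitude among all solitons of all GNLS$_r$ with the same eigenvalues. We now take $Y=y\lambda$, so that $y=\mathrm{Im}\,x$, and write $\mu(y)$ for $\mu(y\lambda)$. The number $R$ in (3.4) is the first positive zero of $\det\Pi(y\lambda)$.

For one soliton,
$$\mu(y)=\frac{\eta e^{-\xi y}}{\cos\eta y},\qquad R=\frac{\pi}{2\eta}=\frac{\pi}{M}.$$
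For two solitons with eigenvalues $\pm B+i\eta$, the $2\times2$ determinant shows that $R$ is the first positive root of
$$B\cos\eta y=\eta\sinh By. \tag{4.1}$$
Thus $R\sim B^{-1}\log(B/M)$ as $B/M\to\infty$, and the mass alone does not control $R$. To leading order, this example is the worst case for every $N$.

**Proposition.** *If $|\xi_j-\xi|\le B$ for all $j$, where $B>0$, then*
$$R\ \ge\ \frac1B\log\Big(1+\sqrt2\,(\log2)\,\frac BM\Big).$$

**Proof.** Write $P=LL^\dagger$ with $L$ lower triangular, and put $T=L^{-1}\mathrm{diag}(\lambda_j)L$. Then
$$\Pi(y\lambda)=L\big(e^{yT}+e^{yT^\dagger}\big)L^\dagger,\qquad T-T^\dagger=i(L^{-1}\mathbf 1)(L^{-1}\mathbf 1)^\dagger .$$
So $T=\Xi+K$, where $\Xi=\mathrm{diag}(\xi_j)$ and $K$ is lower triangular with $K_{jj}=i\eta_j$ and $|K_{jk}|^2=4\eta_j\eta_k$ for $j>k$. The Hilbert–Schmidt norm of $K$ is at most $M/\sqrt2$.

For $y>0$, let $W(t)=e^{(y/2-t)\Xi}e^{tT}e^{-y\Xi/2}$. Then $W(0)=1$, and $\dot WW^{-1}=e^{(y/2-t)\Xi}Ke^{-(y/2-t)\Xi}$ has norm at most $e^{B|y-2t|}M/\sqrt2$. Hence
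$$\|W(y)-1\|\le\exp\Big(\frac{M(e^{By}-1)}{\sqrt2\,B}\Big)-1.$$
The right side is less than $1$ for $y$ below the stated bound. Then $W(y)+W(y)^\dagger>0$, and this matrix is congruent to $\Pi(y\lambda)$. ∎

### 4.1 $N$-soliton bound states

For equal velocities we can find the optimal constants. Let $w(\theta)$ be the even analytic solution of the cosh-Gordon (Painlevé III) equation
$$w''+w'/\theta=\cosh w,\qquad w(0)=0,$$
and let $\theta_*$ be its first positive singularity. Since $(\theta w')'=\theta\cosh w$, both $w$ and $w'$ tend to $+\infty$ at $\theta_*$.

**Theorem 3.** *Let $\mathrm{Re}\,\lambda_j=\xi$ for all $j$, and let the mass be $M$. For every $N$, every $r$, all polarizations and all real values of the other times, $q$ is holomorphic in the strip*
$$|\mathrm{Im}\,x|<y_*:=\frac{\theta_*^2}{4M}.$$
*For real $x$ and $|y|<y_*$,*
$$\|q(x+iy)\|\le e^{-\xi y}\,M\,\frac{w'(\theta)}{\theta},\qquad \theta=2\sqrt{M|y|}. \tag{4.2}$$
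*Both statements are optimal. For fixed $M$ and $\max_j\eta_j\to0$, we have $R\to y_*$, and $\mu(y)$ tends to the right side of (4.2).*

Littmann [14] proved that $\theta_*^2=2\pi/\mathcal C$. Here $\mathcal C=0.54092882\ldots$ is the Hörmander–Bernhardsson constant [15], the best constant in $|f(0)|\le\mathcal C\|f\|_{L^1}$ for entire functions of exponential type at most $\pi$. Therefore
$$y_*=\frac{\pi}{2\,\mathcal C M}=\frac{2.9038\ldots}{M}.$$
His proof also links an $L^1$ problem to an interpolation problem for an exponential. We use his result only for this evaluation of $y_*$.

**Proof.** Shifting all eigenvalues by $\xi$ multiplies $\Pi(y\lambda)$ by $e^{\xi y}$, so we may take $\xi=0$. Then $\Pi(-y\lambda)$ is the complex conjugate of $\Pi(y\lambda)$, and $\mu$ is even. So we may take $y\ge0$. Dots denote $\partial_y$.

Consider the triangular system
$$\dot\chi_j=\eta_j\cosh\chi_j+c_{j-1},\qquad c_j=2\sum_{k\le j}\eta_k\cosh\chi_k,\qquad \chi_j(0)=0. \tag{4.3}$$
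Appendix C shows that its maximal interval of existence is $[0,R)$, and that $\mu=c_N/2$ there. Appendix D shows that *splitting* one $\eta_j$ into two positive parts cannot increase $R$ and cannot decrease $\mu(y)$. Repeated splitting makes $\delta=\max\eta_j$ arbitrarily small, and can be done keeping the entries distinct. By Theorem 1, it remains to prove the two limits as $\delta\to0$.

Put $\ell_j=\eta_1+\dots+\eta_j$, so that $\ell_N=M/2$. The function $\chi(\ell,y)=w(\sqrt{8\ell y})$ satisfies
$$\partial_y\chi(\ell,y)=2\int_0^\ell\cosh\chi(\ell',y)\,d\ell' .$$
For any $y_1<y_*$ it is smooth on $[0,M/2]\times[0,y_1]$. Hence the functions $\chi(\ell_j,y)$ satisfy (4.3) on $[0,y_1]$ up to an error $O(\delta)$, uniformly in $j$.

By Gronwall's inequality, for small $\delta$ the solution of (4.3) exists on $[0,y_1]$, and $\max_j|\chi_j-\chi(\ell_j,\cdot)|=O(\delta)$. Consequently
$$\mu=\tfrac12c_N\ \longrightarrow\ \tfrac12\,\partial_y\chi(M/2,y)=M\,w'(\theta)/\theta .$$
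Together with the monotonicity under splitting, this proves $R\ge y_*$ and (4.2) for all bound states.

We finally show that $\limsup R\le y_*$. Choose $J$ with $\ell_J\le M/4<\ell_{J+1}$. The first $J$ equations of (4.3) describe a bound state of mass at most $M/2$. By what we have just proved, $c_J\le K_0$ on $[0,3y_*/2]$, with $K_0$ independent of the $\eta_j$.

For $j>J$ we have $\dot\chi_j\ge\ell_j>M/4$. So $\tanh\chi_j\ge k_0:=\tanh(My_*/8)$ when $y\ge y_*/2$. Since $\dot\chi_j=(c_j+c_{j-1})/2$,
$$\dot c_N=\frac12\sum_j(c_j^2-c_{j-1}^2)\tanh\chi_j\ \ge\ \frac{k_0}2\,(c_N^2-K_0^2)$$
on $[y_*/2,\,3y_*/2]$, as long as the solution exists.

By choosing $y_1$ close to $y_*$ and then $\delta$ small, we make $c_N(y_1)$ as large as we wish. The last inequality then forces blow-up before $y_1+8/(3k_0c_N(y_1))$. Hence $\limsup R\le y_*$. ∎

## Appendix A: Nevanlinna–Pick interpolation

We use Pick's theorem [16, Ch. I] in the following form. A holomorphic function with non-negative real part on the upper half plane and values $b_j$ at the points $\lambda_j$, $j\in J$, exists if and only if $\Pi_J[b]\ge0$. If this matrix is singular, the function is unique, rational and purely imaginary on $\mathbb R$.

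**Lemma A.1.** *$\Pi_J[b]>0$ if and only if there is $\varphi\in\mathcal S$ with $b_j=e^{\varphi(\lambda_j)}$ for all $j\in J$.*

**Proof.** Suppose the matrix is positive definite. Map the data to the unit disc and dilate them slightly; the problem stays solvable. Undoing the dilation gives an interpolant with values in a compact subset of the right half plane. Its logarithm lies in $\mathcal S$.

Conversely, for $\varphi\in\mathcal S$ the function $e^\varphi$ has positive real part, so the matrix is positive semidefinite. It cannot be singular, since that would give $\sup|\mathrm{Im}\,\varphi|=\pi/2$. ∎

**Lemma A.2.** *If $\Pi(Y)>0$, there are polynomials $A$ and $C$ with the properties listed in the proof of Theorem 1.*

**Proof.** Put $r_j=i/h_j$. The matrix
$$H_{jk}=\frac{r_j-\bar r_k}{\lambda_j-\bar\lambda_k}=\frac{\Pi_{jk}}{h_j\bar h_k}$$
is positive definite. Take an inner product space with a basis $f_1,\dots,f_N$ such that $\langle f_j,f_k\rangle=H_{jk}$. Let $f_0$ be the vector with $\langle f_j,f_0\rangle=r_j$ for all $j$. Then
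$$\|f_0\|^2=r^\dagger H^{-1}r=\mathbf 1^T\Pi^{-1}\mathbf 1=\mu(Y).$$
Define $Tf_j=\lambda_jf_j+f_0$. This operator is self-adjoint, because
$$\langle Tf_j,f_k\rangle-\langle f_j,Tf_k\rangle=(\lambda_j-\bar\lambda_k)H_{jk}+\bar r_k-r_j=0 .$$
Since $f_j=(T-\lambda_j)^{-1}f_0$, the vector $f_0$ is cyclic. So $\langle(T-\lambda)^{-1}f_0,f_0\rangle$ has $N$ simple real poles, with positive weights whose sum is $\mu(Y)$.

Write this function as $-C/A$, with $A$ monic of degree $N$. Then the zeros of $A$ and $C$ interlace strictly, and $C$ has leading coefficient $\mu(Y)$. The value of $-C/A$ at $\lambda_j$ is $r_j$, which is (3.2). ∎

## Appendix B: The inverse of the Cauchy matrix

Apply the residue theorem to $Q/\big(Q^*\cdot(\lambda-\lambda_l)(\lambda-\lambda_j)\big)$. This gives $\sum_kP_{lk}\bar\kappa_kP_{jk}=\delta_{lj}/\kappa_j$, that is,
$$(P^{-1})_{kj}=\bar\kappa_k\,P_{jk}\,\kappa_j . \tag{B.1}$$
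Applied to $Q^*/\big(Q\cdot(\lambda-\bar\lambda_k)\big)$, it gives $\sum_j\kappa_jP_{jk}=1$, that is,
$$\kappa^TP=\mathbf 1^T. \tag{B.2}$$
Finally, the expansion of $Q^*/Q$ at infinity gives $\mathbf 1^TP^{-1}\mathbf 1=\sum_j\kappa_j=2\sum_j\eta_j$.

## Appendix C: The Pick determinant for equal velocities

Let $\lambda_j=i\eta_j$. Up to conjugation by a diagonal unitary matrix, $\Pi(y\lambda)/2$ has entries $\cos\big(y(\eta_i+\eta_l)/2\big)/(\eta_i+\eta_l)$. This is the case $j=0$ of the matrix
$$\mathsf M^{(j)}_{il}=\frac{\psi_j^+(\eta_i)\psi_j^-(\eta_l)+\psi_j^-(\eta_i)\psi_j^+(\eta_l)}{\eta_i+\eta_l},\qquad i,l>j,$$
where $\psi_0^+(k)=\sin(\pi/4+ky/2)$ and $\psi_0^-(k)=\cos(\pi/4+ky/2)$.

The remaining $\psi_j^\pm$ are defined by Richards' form of the Schur algorithm [17]:
$$e^{\chi_j}=\frac{\psi_{j-1}^+(\eta_j)}{\psi_{j-1}^-(\eta_j)},\qquad \psi_j^\pm(k)=k\,\psi_{j-1}^\pm(k)-\eta_je^{\pm\chi_j}\psi_{j-1}^\mp(k). \tag{C.1}$$
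Expanding the products shows that the Schur complement of the first entry of $\mathsf M^{(j-1)}$ has entries
$$\frac{\mathsf M^{(j)}_{il}}{(\eta_i+\eta_j)(\eta_l+\eta_j)}.$$
Thus the pivots of $\Pi(y\lambda)$ are positive constants times
$$\pi_j=\psi_{j-1}^+(\eta_j)\,\psi_{j-1}^-(\eta_j).$$

We claim that
$$\dot\psi_j^\pm=\pm\tfrac12\big(k\,\psi_j^\mp+c_j\psi_j^\pm\big),\qquad c_0=0. \tag{C.2}$$
This is clear for $j=0$. If it holds for $j-1$, then setting $k=\eta_j$ gives $\dot\chi_j=\eta_j\cosh\chi_j+c_{j-1}$. Differentiating (C.1) and inserting this equation gives (C.2) with $c_j=c_{j-1}+2\eta_j\cosh\chi_j$.

At $y=0$ we have $\psi_j^\pm(k)=2^{-1/2}\prod_{i\le j}(k-\eta_i)$, so $\chi_j(0)=0$. Hence the $\chi_j$ solve (4.3).

Suppose the first $j-1$ pivots are positive on $[0,y]$. Then $\psi_{j-1}^\pm(\eta_j)$ solve a linear system with non-zero initial data, so they never vanish together. Since $\chi_j$ increases, $\pi_j$ first vanishes exactly when $\chi_j$ reaches $+\infty$. Therefore the maximal interval of existence of (4.3) is $[0,R)$.

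By (C.2), $\partial_y\log\pi_j=-\eta_j\sinh\chi_j$. On the extremal soliton at $x=iy$ we have $\tilde qq=\mu(y)\mu(-y)=\mu(y)^2$. So (2.2) and (3.1) give
$$\mu^2=-\partial_y^2\log\det\Pi=\sum_j\eta_j\dot\chi_j\cosh\chi_j=\frac14\sum_j(c_j^2-c_{j-1}^2)=\frac{c_N^2}4 .$$

## Appendix D: Splitting an eigenvalue

Neither $R$ nor $\mu$ depends on the order of the $\eta_j$. We may therefore split the last one, $\eta=\alpha+\beta$. Let $c$ be the function $c_{N-1}$ of the preceding entries, and put $E=\exp\int_0^yc\ \ge1$.

If $\chi$ is the variable in (4.3) belonging to $\eta$, then $X=Ee^{-\chi}$ satisfies
$$\dot X=-\frac\eta2\Big(E+\frac{X^2}E\Big),\qquad X(0)=1. \tag{D.1}$$
Blow-up of $\chi$ means that $X$ reaches $0$. This step replaces $c$ by $c-2\dot X/X$ and $E$ by $E/X^2$.

Now perform two steps, first with $\alpha$ and then with $\beta$. Let $X_1$ be the factor from the first step and $X_2$ the product of both factors. While the split system exists, $0<X_2\le X_1\le1$ and
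$$\dot X_1=-\frac\alpha2\Big(E+\frac{X_1^2}E\Big),\qquad
\dot X_2=-\frac12\Big[\frac E{X_1}(\alpha X_2+\beta)+\frac{X_1X_2}E(\alpha+\beta X_2)\Big].$$
Put $\Delta_\pm=\alpha X_2^{\pm1}+\beta-\eta X_1^{\pm1}$. Then $\Delta_\pm(0)=0$, and substitution gives
$$\dot\Delta_\pm=\mp\frac\alpha2\Big(\frac E{X_1}+\frac{X_1}E\Big)\Delta_\pm+\frac{\alpha\beta}2\Big(\frac{X_1}E\Big)^{\pm1}\big|1-X_2^{\pm2}\big| .$$
Hence $\Delta_\pm\ge0$. These two inequalities read
$$\alpha X_2+\beta\ge\eta X_1,\qquad X_1(\alpha+\beta X_2)\ge\eta X_2 .$$
It follows that
$$\dot X_2\le-\frac\eta2\Big(E+\frac{X_2^2}E\Big).$$
Comparison with (D.1) gives $X\ge X_2>0$. So the unsplit system exists at least as long as the split one, and splitting does not increase $R$.

Finally, $E/X_2\ge E/X\ge1$, and therefore
$$c-\frac{2\dot X_2}{X_2}\ \ge\ c+\eta\Big(\frac E{X_2}+\frac{X_2}E\Big)\ \ge\ c+\eta\Big(\frac EX+\frac XE\Big)=c-\frac{2\dot X}X .$$
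By appendix C, the two ends of this chain are $2\mu$ after and before the splitting. So splitting does not decrease $\mu$.
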